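\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\order}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\codeg}{\operatorname{codeg}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\depth}{\operatorname{depth}}
\numberwithin{equation}{section}

\title[Unimodality and the Gorenstein defect]{Unimodality and the Gorenstein Defect of Order Polytopes and Level Polytopes}
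\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every lattice polytope with the integer-decomposition property we attach a non-negative integer $\delta$, its defect, which vanishes exactly for Gorenstein polytopes. We prove that the $h^{\ast}$-polynomial is a sum of $\delta+1$ palindromic unimodal polynomials with consecutive half-integral centers. In particular, it is unimodal if $\delta\le 3$. This contains the unimodality theorems for Gorenstein and for nearly Gorenstein polytopes. For order polytopes, and more generally for labeled posets, we bound the defect by paths in a weighted digraph. This proves the Neggers--Stanley unimodality conjecture for new infinite families, among them all naturally labeled posets without a four-element chain. We also obtain unimodality for the stable set polytopes of all $K_4$-free perfect graphs, and a Minkowski sum criterion for level polytopes.
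\end{abstract}

\maketitle

\section{Introduction}

Let $\Pi$ be a poset on $d$ elements. The $h^{\ast}$-polynomial of its order polytope $\order(\Pi)$ counts the linear extensions of $\Pi$ by descents \cite{StanleyOrder,EC1}. Neggers conjectured that this polynomial has only real roots, and Stanley extended the conjecture to arbitrary labelings. Both statements are false \cite{BrandenCounter,Stembridge}. What remains of the Neggers--Stanley conjecture is the assertion that the coefficients are unimodal.

Haase, Kohl, and Tsuchiya \cite{HKT} approach inequalities among these coefficients through the canonical module of the Ehrhart ring. They use weighted digraphs to characterize when this module is generated in one degree, that is, when $\order(\Pi)$ is level. In this paper we ask how far from Gorenstein a polytope may be before the canonical module stops forcing unimodality.

Unimodality is known for graded posets by Reiner and Welker \cite{RW}, for sign-graded posets by Br\"and\'en \cite{BrandenSign}, and for some classes with a special structure, such as naturally labeled posets of width two \cite{AJ}. For general polytopes with the integer-decomposition property (IDP), Adiprasito, Papadakis, and Petrotou \cite{APP} proved unimodality in the Gorenstein case. They also showed that the second half of the $h^{\ast}$-vector always decreases, and that an initial segment, determined by the generators of the canonical module, increases. Ferroni \cite{Ferroni} found IDP polytopes that are not unimodal. Most recently, Hibi and Miyashita \cite{HM} proved unimodality for nearly Gorenstein IDP polytopes.

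Our main result interpolates between these positive results. Let $P$ be an IDP $d$-polytope with cone $C$, and let $\ell_F$ denote the lattice distance from a facet $F$ of $C$. We use two integers.
\begin{itemize}
\item $\alpha(P)$ is the least $k$ with the following property: for every interior lattice point $u$ of $C$, there is an interior lattice point $g$ of degree at most $k$ with $2u-g\in C$.
\item $\beta(P)$ is the largest $k$ with the following property: for every lattice point $u\neq0$ of $C$, there is a lattice point $w$ of degree at least $k$ with $2u+w\in C$ and $\ell_F(w)\le1$ for all $F$.
\end{itemize}
We call $\delta(P)=\alpha(P)-\beta(P)$ the \emph{defect} of $P$.

\begin{theorem*}[see Theorem~\ref{thm:main} and Corollary~\ref{cor:unimodal}]
Let $P$ be an IDP $d$-polytope. Then $h^{\ast}_P(t)$ is a sum of polynomials $t^i+t^{i+1}+\dots+t^j$ with
\[
d+1-\alpha(P)\ \le\ i+j\ \le\ d+1-\beta(P).
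\]
In particular, $h^{\ast}_P$ is unimodal if $\delta(P)\le3$.
\end{theorem*}

Gorenstein polytopes have defect $0$, and nearly Gorenstein polytopes have defect at most $1$. Since $\beta\geq0$ and $\alpha$ is at most the largest degree of a generator of the canonical module, the theorem also contains the two monotonicity results of \cite{APP}. It can be much stronger than these: in Example~\ref{ex:zigzag} they leave a range of about $d/6$ coefficients undecided, although the defect is at most $1$.

For a level polytope $\alpha$ is the codegree, which leads to the following criterion.

\begin{corollary*}[see Corollary~\ref{cor:minkowski}]
Let $P$ be a level IDP polytope of codegree $r\geq3$. Suppose that all interior lattice points of $rP$ lie in $w+3P$ for some lattice point $w$ of $(r-3)P$. Then $h^{\ast}_P$ is unimodal.
\end{corollary*}

We prove the main theorem for half-open polytopes as well, so that it applies to labeled posets. For a natural labeling the result reads as follows. Let $\widehat\Pi$ be $\Pi$ with a bottom $\hat0$ and a top $\hat1$ adjoined. For a simple path $\gamma$ from $\hat0$ to $\hat1$ in the Hasse diagram of $\widehat\Pi$, let $U(\gamma)$ and $D(\gamma)$ count its upward and downward steps.

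\begin{theorem*}[see Theorem~\ref{thm:poset}]
If $\max_\gamma\bigl(U(\gamma)-2D(\gamma)\bigr)-\min_\gamma U(\gamma)\le3$, then $h^{\ast}_{\order(\Pi)}$ is unimodal.
\end{theorem*}

\begin{corollary*}[see Corollaries~\ref{cor:height}, \ref{cor:filters} and \ref{cor:sign}]
The Neggers--Stanley unimodality conjecture holds for
\begin{enumerate}
\item naturally labeled posets without a four-element chain;
\item naturally labeled posets whose principal filters are graded and whose maximal chains differ in length by at most three;
\item labeled posets that become sign-graded when the sign of one cover relation is reversed.
\end{enumerate}
\end{corollary*}

We do not prove the conjecture for all posets; the defect of an order polytope is unbounded. For general IDP polytopes a bound on the defect is necessary. We observe that Ferroni's example is level and has defect at most $21$. Hence the largest bound on the defect that forces unimodality lies between $3$ and $20$.

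The algebraic mechanism is anisotropy in characteristic two, which is due to Papadakis and Petrotou \cite{PP} and was brought to lattice polytopes in \cite{APP}. We use it in the form given by Hibi and Miyashita \cite{HM}, whose criterion for unimodality is essentially the case $\alpha=\codeg P$, $\beta\geq\codeg P-1$. What is new here is the use of multipliers of arbitrary degree on the modules of half-open polytopes, the resulting decomposition, and its applications.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:frobenius} adapts the argument of Hibi and Miyashita, and Section~\ref{sec:decomposition} proves the main theorem. Section~\ref{sec:level} relates the defect to levelness. Section~\ref{sec:posets} treats labeled posets by means of weighted digraphs. The last section covers perfect graphs and the limits of the theorem.

\section{Background and Notation}\label{sec:background}

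\subsection{Cones over lattice polytopes}
Throughout, $P\subset\R^d$ is a lattice polytope of dimension $d\geq1$, and $n=d+1$. Let $C\subset\R^n$ be the cone over $P\times\{1\}$. The \emph{degree} of a point is its last coordinate. Let $V$ be the set of lattice points of $C$ of degree one. We always assume that $P$ is \emph{IDP}: every lattice point of $C$ is a sum of elements of $V$.

For a facet $F$ of $C$, let $\ell_F\colon\Z^n\to\Z$ be the surjective linear form that vanishes on $F$ and is non-negative on $C$. We write $\ell(x)=(\ell_F(x))_F$ and compare such vectors coordinatewise. For a $0/1$-vector $b$ indexed by the facets, put
\[
\Lambda_b=\{x\in\Z^n:\ \ell(x)\geq b\},\qquad b'=\one-b .
\]
Thus $\Lambda_\zero$ consists of all lattice points of $C$, and $\Lambda_\one$ of the interior ones. The \emph{codegree} $r=\codeg P$ is the least degree of an element of $\Lambda_\one$. We have $r\le n$, with equality only for a unimodular simplex. Define $h_b(t)=\sum_i h_{b,i}t^i$ by
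\[
\sum_{x\in\Lambda_b}t^{\deg x}=\frac{h_b(t)}{(1-t)^n}.
\]
Then $h_\zero=h^{\ast}_P$. We call $b$ \emph{admissible} if $\Lambda_b=\{x\in\Z^n: x+y\in C\}$ for some $y\in\mathbb{Q}^n$. The vector $\zero$ is admissible.

\subsection{The modules of half-open cones}
The polynomials $h_b$ do not depend on a field, so we choose a convenient one. Let
\[
K=\F_2(\tau_{a,v}:\ 0\le a\le n,\ v\in V),
\]
where the $\tau_{a,v}$ are indeterminates. Let $S=K[\Z^n]$, with monomials $\chi^x$, and let $M_b\subset S$ be the span of $\{\chi^x:x\in\Lambda_b\}$. Then $R=M_\zero$ is the Ehrhart ring, and $\omega=M_\one$ is its canonical module \cite[Thm.~6.3.5]{BH}. The polytope is \emph{level} if $\omega$ is generated in degree $r$. It is \emph{Gorenstein} if $\ell(c)=\one$ for some $c\in\Z^n$.

Put
\[
\theta_a=\sum_{v\in V}\tau_{a,v}\chi^v\qquad(0\le a\le n).
\]
Since $R$ is generated in degree one and has dimension $n$, the generic linear forms $\Theta=(\theta_1,\dots,\theta_n)$ are a system of parameters. We write $\overline M=M/\Theta M$. The remaining form $\theta_0$ will serve as a Lefschetz element.

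\begin{lemma}\label{lem:pairing}
Let $b$ be admissible. Then $\overline M_b$ has Hilbert series $h_b(t)$, the space $\overline\omega_n$ is one-dimensional, and multiplication gives perfect pairings
\[
(\overline M_b)_i\times(\overline M_{b'})_{n-i}\longrightarrow\overline\omega_n\qquad(i\in\Z).
\]
\end{lemma}

\begin{proof}
Let $y$ witness admissibility, and choose a positive integer $N$ with $Ny\in\Z^n$. The ring $K[C\cap\frac1N\Z^n]$ is finite over $R$, and it is Cohen--Macaulay by Hochster's theorem \cite[Thm.~6.3.5]{BH}. As an $R$-module it is a direct sum over the cosets of $\Z^n$. The summand of the coset $y+\Z^n$ is isomorphic to $M_b$. So $M_b$ is a maximal Cohen--Macaulay module and $\Theta$ is regular on it. This gives the Hilbert series.

The minimum of $\ell_F$ on $\Lambda_b$ equals $b_F$. Indeed, we may add a large lattice point of the relative interior of $F$ to any $x\in\Z^n$ with $\ell_F(x)=b_F$. Hence
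\[
\Hom_R(M_b,\omega)=\{f\in S: fM_b\subset\omega\}=M_{b'}.
\]
For a maximal Cohen--Macaulay module, forming $\Hom_R(-,\omega)$ commutes with reduction modulo $\Theta$ \cite[Prop.~3.3.3, Thm.~3.3.10]{BH}. So $\overline M_{b'}\cong\Hom_{\overline R}(\overline M_b,\overline\omega)$. Finally, $\overline\omega\cong\Hom_K(\overline R,K)(-n)$ by \cite[Cor.~3.6.14]{BH}, and the remaining claims follow.
\end{proof}

\subsection{Labeled posets}\label{sec:labeled}
Let $\Pi$ be a poset on $d\geq1$ elements. The cone over $\order(\Pi)$ consists of the order-preserving maps $x\colon\widehat\Pi\to\R$ with $x_{\hat0}=0$, and $\deg x=x_{\hat1}$. Its facets correspond to the cover relations $e=(i\lessdot j)$ of $\widehat\Pi$, with $\ell_e(x)=x_j-x_i$. Order polytopes are IDP \cite{StanleyOrder}.

A \emph{labeling} is a bijection $\kappa\colon\Pi\to\{1,\dots,d\}$. We extend it by $\kappa(\hat0)=0$ and $\kappa(\hat1)=d+1$. A cover relation $e=(i\lessdot j)$ is \emph{strict} if $\kappa(i)>\kappa(j)$, and \emph{weak} otherwise. Put $b_e=1$ in the first case and $b_e=0$ in the second. The \emph{sign} of $e$ is $s_e=1-2b_e$. The labeling is \emph{natural} if $b=\zero$.

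The vector $b$ is admissible, as $y=\kappa/(d+2)$ shows. By the theory of $P$-partitions \cite[Sec.~3.15]{EC1},
\[
h_b(t)=W_{\Pi,\kappa}(t):=\sum_{\pi}t^{\des(\pi)},
\]
where $\pi$ runs over the linear extensions of $\Pi$, written as words in the labels. The Neggers--Stanley unimodality conjecture asserts that $W_{\Pi,\kappa}$ is always unimodal.

\section{The Argument of Hibi and Miyashita}\label{sec:frobenius}

The next lemma is a version of the key lemma of \cite[Sec.~3]{HM}. Their lemma treats elements of the ring and a generic multiplier. We need elements of $M_b$, a monomial multiplier, and an extra factor $\theta_0$, so we give the full proof. The two steps, differentiation and Frobenius splitting, are theirs.

\begin{lemma}\label{lem:frobenius}
Let $b$ be a $0/1$-vector, $f\in M_b$, and $\epsilon\in\{0,1\}$. Let $u\in\Lambda_{b'}$ and $g\in\Z^n$ satisfy
\[
\one-2b\le\ell(g)\le2\ell(u),\qquad \deg(2u-g)\geq n+\epsilon .
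\]
If $\theta_0^{\epsilon}f^2\chi^g\in\Theta\omega$, then $f\chi^u\in\Theta\omega$.
\end{lemma}

\begin{proof}
Let $A=\{1,\dots,n\}$ if $\epsilon=0$, and $A=\{0,\dots,n\}$ if $\epsilon=1$. The point $2u-g$ lies in $C$ and has degree at least $\#A$. Since $P$ is IDP, we can write
\[
2u-g=z+\sum_{a\in A}v_a\qquad\text{with }v_a\in V,\ z\in\Lambda_\zero .
\]
Multiplying the hypothesis by $\theta_1\cdots\theta_n$ gives
\begin{equation}\label{eq:squares}
f^2\chi^g\prod_{a\in A}\theta_a\ \in\ \theta_1^2\omega+\dots+\theta_n^2\omega .
\end{equation}

The operator $\partial=\prod_{a\in A}\partial/\partial\tau_{a,v_a}$ acts on $S$ coefficientwise and preserves $\omega$. It commutes with multiplication by the monomials $\chi^x$. Because the characteristic is two, it also commutes with multiplication by squares. It sends $\prod_{a\in A}\theta_a$ to $\prod_{a\in A}\chi^{v_a}$. Applying $\partial$ to \eqref{eq:squares} and multiplying by $\chi^z$, we obtain
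\begin{equation}\label{eq:square}
(f\chi^u)^2=\sum_{a=1}^n\theta_a^2\psi_a\qquad\text{with }\psi_a\in\omega .
\end{equation}

Let $K^2\subset K$ be the subfield of squares, and choose a $K^2$-linear projection $\pi\colon K\to K^2$ with $\pi(1)=1$. Define an additive map $\sigma\colon S\to S$ by
\[
\sigma(c\chi^x)=\begin{cases}\sqrt{\pi(c)}\,\chi^{x/2}&\text{if }x\in2\Z^n,\\ 0&\text{otherwise.}\end{cases}
\]
Then $\sigma(1)=1$, and $\sigma(p^2q)=p\,\sigma(q)$ for all $p,q\in S$. Moreover $\sigma(\omega)\subset\omega$, since half of an interior point of $C$ is interior. Applying $\sigma$ to \eqref{eq:square} gives $f\chi^u=\sum_a\theta_a\sigma(\psi_a)\in\Theta\omega$.
\end{proof}

\section{A Palindromic Decomposition}\label{sec:decomposition}

\begin{definition}\label{def:lambda}
For a $0/1$-vector $b$, let $\lambda(b)$ be the least integer $k$ such that for every nonzero $u\in\Lambda_{b'}$ there is a $g\in\Z^n$ with
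\begin{equation}\label{eq:multiplier}
\deg g\le k\qquad\text{and}\qquad \one-2b\le\ell(g)\le2\ell(u).
\end{equation}
The \emph{defect} of $b$ is $\delta(b)=\lambda(b)+\lambda(b')$. We put $\alpha(P)=\lambda(\zero)$, $\beta(P)=-\lambda(\one)$ and $\delta(P)=\delta(\zero)$.
\end{definition}

Taking $w=-g$ shows that this agrees with the definitions in the introduction.

The number $\lambda(b)$ exists. For a given $u$, the point $g=2u$ satisfies the second condition in \eqref{eq:multiplier}. A point $g$ that works for $u$ also works for every element of $u+\Lambda_\zero$, and finitely many such sets cover $\Lambda_{b'}\setminus\{0\}$. So some $k$ works. On the other hand, if $\ell(g)\geq-\one$ and $c\in\Lambda_\one$ has degree $r$, then $c+g\in C$. Therefore
\begin{equation}\label{eq:lower}
\lambda(b)\geq-r .
\end{equation}

\begin{proposition}\label{prop:injective}
Suppose that $P$ is not a unimodular simplex, and that $b$ or $b'$ is admissible. If $i\le j$ and $i+j\le n-\lambda(b)$, then multiplication by $\theta_0^{\,j-i}$ is an injection $(\overline M_b)_i\to(\overline M_b)_j$.
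\end{proposition}

\begin{proof}
Write $M=M_b$ and $\lambda=\lambda(b)$. We first prove the following claim.

\emph{Let $f\in M_k\setminus\Theta M$, and let $\epsilon\in\{0,1\}$ satisfy $2k+\epsilon\le n-\lambda$. Then there is a $g\in\Z^n$ with $\ell(g)\geq\one-2b$ and $\theta_0^{\epsilon}f^2\chi^g\notin\Theta\omega$.}

By Lemma~\ref{lem:pairing}, there is a $u\in\Lambda_{b'}$ of degree $n-k$ with $f\chi^u\notin\Theta\omega$. By \eqref{eq:lower} we have $2k\le n+r<2n$, so $u\neq0$. Choose $g$ as in \eqref{eq:multiplier} with $\deg g\le\lambda$. Then
\[
\deg(2u-g)\geq2n-2k-\lambda\geq n+\epsilon ,
\]
and Lemma~\ref{lem:frobenius} proves the claim.

If $\ell(g)\geq\one-2b$, then $\chi^gM\subset M_{b'}$. Consequently,
\begin{equation}\label{eq:product}
p\in\Theta M\ \text{ and }\ q\in M\quad\Longrightarrow\quad pq\chi^g\in\Theta\omega .
\end{equation}
Take $p=\theta_0f$ and $q=f$. The claim with $\epsilon=1$ then shows that $\theta_0$ is injective on $\overline M_k$ whenever $2k+1\le n-\lambda$.

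Now write $i+j=2k+\epsilon$ with $\epsilon\in\{0,1\}$, and let $f\in M_i\setminus\Theta M$. By the previous paragraph, $\theta_0$ is injective in the degrees $i,\dots,k-1$. So $f_1=\theta_0^{\,k-i}f$ does not lie in $\Theta M$. The claim, applied to $f_1$, gives a $g$ such that
\[
(\theta_0^{\,j-i}f)\,f\,\chi^g=\theta_0^{\epsilon}f_1^2\chi^g\notin\Theta\omega .
\]
By \eqref{eq:product}, we conclude that $\theta_0^{\,j-i}f\notin\Theta M$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P$ be an IDP polytope and let $b$ be admissible. Then $h_b(t)$ is a sum of polynomials $t^i+t^{i+1}+\dots+t^j$ with $i\le j$ and
\[
n-\lambda(b)\ \le\ i+j\ \le\ n+\lambda(b').
\]
Thus $h_b$ is a sum of $\delta(b)+1$ palindromic unimodal polynomials with non-negative integer coefficients, some possibly zero, whose centers are consecutive half-integers.
\end{theorem}

\begin{proof}
If $P$ is a unimodular simplex, then $\ell$ identifies $\Z^n$ with itself and $\deg=\sum_F\ell_F$. Writing $|b|=\sum_Fb_F$, we get $h_b=t^{|b|}$ and $\lambda(b)=n-2|b|=-\lambda(b')$. So the theorem holds in this case, and we may assume that $P$ is not a unimodular simplex.

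The space $\overline M_b$ is a finite-dimensional graded $K[\theta_0]$-module. It is therefore a direct sum of cyclic graded modules. Each summand has Hilbert series $t^i+\dots+t^j$ for some $i\le j$, and these series add up to $h_b(t)$.

Consider one summand. Its generator has degree $i$ and is annihilated by $\theta_0^{\,j+1-i}$. By Proposition~\ref{prop:injective}, this forces $i+(j+1)>n-\lambda(b)$, which is the lower bound.

By Lemma~\ref{lem:pairing}, the $K[\theta_0]$-module $\overline M_{b'}$ is dual to $\overline M_b$. So it has a cyclic summand occupying the degrees $n-j,\dots,n-i$. The same argument, applied to $b'$, gives $2n-i-j\geq n-\lambda(b')$. This is the upper bound.

Grouping the summands according to the value of $i+j$ gives the last sentence.
\end{proof}

\begin{corollary}\label{cor:unimodal}
Let $b$ be admissible and $i\le j$.
\begin{enumerate}
\item If $i+j\le n-\lambda(b)$, then $h_{b,i}\le h_{b,j}$.
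\item If $i+j\geq n+\lambda(b')$, then $h_{b,i}\geq h_{b,j}$.
\item If $\delta(b)\le3$, then $h_b$ is unimodal.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $t^x+\dots+t^y$ be a summand in Theorem~\ref{thm:main} with $x\le i\le y$. Then $y\geq n-\lambda(b)-x\geq j$, so the summand also contains $t^j$. Part (2) is symmetric.

Parts (1) and (2) compare $h_{b,k}$ with $h_{b,k+1}$ unless $2k+1$ lies strictly between $n-\lambda(b)$ and $n+\lambda(b')$. If $\delta(b)\le3$, this happens for at most one $k$. The sequence weakly increases before this step and weakly decreases after it, so it is unimodal.
\end{proof}

\section{The Defect and Levelness}\label{sec:level}

Recall that $P$ is \emph{nearly Gorenstein} if the trace ideal $\omega\cdot\omega^{-1}$ contains every monomial of degree one \cite{HHS}. Here $\omega^{-1}$ is spanned by the $\chi^g$ with $\ell(g)\geq-\one$.

\begin{proposition}\label{prop:compare}
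Let $\rho$ be the largest degree of a minimal generator of $\omega$.
\begin{enumerate}
\item We have $0\le\beta(P)\le r\le\alpha(P)\le\rho$. In particular, $\alpha(P)=r$ if $P$ is level.
\item We have $\delta(P)=0$ if and only if $P$ is Gorenstein.
\item If $P$ is nearly Gorenstein, then $\delta(P)\le1$.
\item If $g\in\Z^n$ satisfies $\one\le\ell(g)\le2\cdot\one$, then $\alpha(P)\le\deg g$. If $w\in\Z^n$ satisfies $\zero\le\ell(w)\le\one$, then $\beta(P)\geq\deg w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (4) is immediate from the definitions, since the given point works for every $u$.

(1) Taking $w=0$ in (4) gives $\beta\geq0$, and \eqref{eq:lower} gives $\beta\le r$. The bound $r\le\alpha$ holds because $g$ must be interior. Every $u\in\Lambda_\one$ can be written as $g+z$ with $g\in\Lambda_\one$, $\deg g\le\rho$ and $z\in\Lambda_\zero$. Then $2u-g=u+z\in C$, so $\alpha\le\rho$.

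(2) Let $c\in\Lambda_\one$ have degree $r$. Suppose that $\ell(w)\le\one$ and $\deg w\geq r$. Then $c-w$ lies in $C$ and has non-positive degree. Hence $w=c$ and $\ell(c)=\one$, so $P$ is Gorenstein. By (1), this applies when $\delta=0$. The converse follows from (4).

(3) We may assume that $P$ is not Gorenstein. Each $v\in V$ can be written as $v=c-w$ with $c\in\Lambda_\one$ and $\ell(w)\le\one$. The proof of (2) shows that $\deg w\le r-1$. Hence $\deg c=r$ and $\deg w=r-1$.

Given a nonzero $u\in\Lambda_\zero$, write $u=v+z$ with $v\in V$ and $z\in\Lambda_\zero$, and decompose $v$ as above. Then $2u+w=u+z+c\in C$, so $\beta\geq r-1$. If $u$ is interior, then $u-w\in C$, and so $2u-c=(u-w)+z\in C$. Hence $\alpha=r$.
\end{proof}

Part (4) already gives a simple test. An IDP polytope is unimodal as soon as $P$, $2P$ or $3P$ contains a lattice point at distance one or two from every facet. No assumption on the generators of $\omega$ is needed for this.

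For level polytopes, only $\beta$ has to be estimated. This can be done by a Minkowski sum condition, similar in form to the characterization of level alcoved polytopes in \cite{HKT}.

\begin{corollary}\label{cor:minkowski}
Let $P$ be a level IDP polytope of codegree $r$, and let $0\le k\le r$. Suppose that all interior lattice points of $rP$ lie in $w+kP$ for some lattice point $w$ of $(r-k)P$. Then $\delta(P)\le k$. In particular, $h^{\ast}_P$ is unimodal if $k\le3$.
\end{corollary}

\begin{proof}
Regard $w$ as a point of $C$ of degree $r-k$, and let $F$ be a facet. Some interior lattice point has $\ell_F=1$. Since $P$ is level, there is such a point $c$ of degree $r$. By assumption $c-w\in C$, so $0\le\ell_F(w)\le1$. Proposition~\ref{prop:compare} now gives $\alpha=r$ and $\beta\geq r-k$.
\end{proof}

\section{Weighted Digraphs and the Neggers--Stanley Conjecture}\label{sec:posets}

For a poset, the conditions \eqref{eq:multiplier} form a system of difference constraints. As in \cite{HKT}, we solve such a system by optimal paths in a weighted digraph. Related zigzag paths occur in Miyazaki's characterization of levelness \cite{Miyazaki17} and in the formula of Chiba and Matsuda for the $F$-pure threshold of a Hibi ring \cite{CM}.

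Let $(\Pi,\kappa)$ be a labeled poset, and let $\gamma$ be a simple path from $\hat0$ to $\hat1$ in the undirected Hasse diagram of $\widehat\Pi$. Let $s(\gamma)$ be the sum of the signs of the edges that $\gamma$ traverses upward. Let $D_{\mathrm w}(\gamma)$ and $D_{\mathrm s}(\gamma)$ be the numbers of weak and of strict edges that it traverses downward. Put
\[
A=\max_\gamma\bigl(s(\gamma)-2D_{\mathrm w}(\gamma)\bigr),\qquad
B=\min_\gamma\bigl(s(\gamma)+2D_{\mathrm s}(\gamma)\bigr).
\]
For a natural labeling, $A=\max_\gamma(U(\gamma)-2D(\gamma))$ and $B=\min_\gamma U(\gamma)$.

\begin{theorem}\label{thm:poset}
The polynomial $W_{\Pi,\kappa}$ is a sum of polynomials $t^i+\dots+t^j$ with
\[
d+1-A\le i+j\le d+1-B .
\]
In particular, it is unimodal if $A-B\le3$. If $\kappa$ is natural and $\Pi$ is level, then $A$ may be replaced by the length of a longest chain of $\widehat\Pi$.
\end{theorem}

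\begin{proof}
Let $b$ be any $0/1$-vector on the cover relations of $\widehat\Pi$, and let $u\in\Lambda_{b'}$. Define a digraph on $\widehat\Pi$ with two arcs for each cover relation $e=(i\lessdot j)$:
\begin{itemize}
\item an arc $i\to j$ of weight $1-2b_e$;
\item an arc $j\to i$ of weight $-2\ell_e(u)$.
\end{itemize}
The inequalities $\one-2b\le\ell(g)\le2\ell(u)$ say precisely that $g_y-g_x$ is at least the weight of $x\to y$, for every arc. They are satisfied by $g=2u$. Hence no directed cycle has positive weight.

Let $g_x$ be the largest weight of a directed walk from $\hat0$ to $x$. This maximum exists and is attained by a simple path. The resulting $g$ is integral, has $g_{\hat0}=0$, and satisfies all the inequalities. Since $\ell_e(u)\geq1-b_e$, we obtain
\begin{equation}\label{eq:paths}
\lambda(b)\le\max_\gamma\Bigl(\sum_{e\text{ upward}}(1-2b_e)-\sum_{e\text{ downward}}2(1-b_e)\Bigr).
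\end{equation}

Now let $b$ be the vector of the labeling $\kappa$. Then \eqref{eq:paths} reads $\lambda(b)\le A$, and the same inequality for $b'$ reads $\lambda(b')\le-B$. The first two statements follow from Theorem~\ref{thm:main} and Corollary~\ref{cor:unimodal}. The last one follows from Proposition~\ref{prop:compare}(1), because the codegree of $\order(\Pi)$ is the length of a longest chain of $\widehat\Pi$.
\end{proof}

\begin{corollary}\label{cor:height}
Let $\Pi$ be a poset on $d$ elements without a four-element chain. Then $h^{\ast}_{\order(\Pi)}$ is unimodal, with a peak at $\lfloor d/2\rfloor-1$ or $\lceil d/2\rceil-1$.
\end{corollary}

\begin{proof}
Define $g$ by $g_{\hat0}=0$, $g_{\hat1}=4$, and
\[
g_i=\begin{cases}1&\text{if $i$ is minimal but not maximal in $\Pi$},\\ 3&\text{if $i$ is maximal but not minimal in $\Pi$},\\ 2&\text{otherwise.}\end{cases}
\]
Two elements of value $2$ cannot be comparable. Indeed, each would be neither minimal nor maximal, and they would lie on a four-element chain. So $g$ increases by $1$ or $2$ along every cover relation of $\widehat\Pi$, and $\alpha\le4$ by Proposition~\ref{prop:compare}(4).

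The map $w$ with $w_{\hat0}=0$, $w_i=1$ for $i\in\Pi$, and $w_{\hat1}=2$ shows that $\beta\geq2$. By Corollary~\ref{cor:unimodal}, we have $h^{\ast}_k\le h^{\ast}_{k+1}$ for $2k+1\le d-3$, and $h^{\ast}_k\geq h^{\ast}_{k+1}$ for $2k+1\geq d-1$.
\end{proof}

The posets in the next corollary are level by a theorem of Miyazaki \cite{Miyazaki07}. They include all disjoint unions of graded posets whose ranks differ by at most three. For disjoint unions whose ranks differ by at most one, unimodality was proved in \cite{HM}.

\begin{corollary}\label{cor:filters}
Suppose that for each $i\in\Pi$, all maximal chains of the interval $[i,\hat1]$ have the same length. If the lengths of the maximal chains of $\Pi$ differ by at most three, then $h^{\ast}_{\order(\Pi)}$ is unimodal.
\end{corollary}

\begin{proof}
Write $\depth(i)$ for the common length of the maximal chains of $[i,\hat1]$. A simple path $\gamma$ begins with a step to a minimal element $i$ and never returns to $\hat0$. Every later step changes the depth by exactly one. Hence
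\[
U(\gamma)-D(\gamma)=1+\depth(i),
\]
and this is the length of a maximal chain of $\widehat\Pi$. So $A$ is at most the largest such length, and $B$ is at least the smallest one. Now apply Theorem~\ref{thm:poset}.
\end{proof}

A labeled poset is \emph{sign-graded} \cite{BrandenSign} if the sum of the signs is the same along all maximal chains. Equivalently, there is a $q\in\Z^n$ with $\ell_e(q)=s_e$ for all $e$. The case $k=0$ of the next result is Br\"and\'en's unimodality theorem.

\begin{corollary}\label{cor:sign}
Suppose that $q\in\Z^n$ satisfies $\ell_e(q)=-s_e$ for $k$ cover relations of $\widehat\Pi$, and $\ell_e(q)=s_e$ for all others. Then $A-B\le3k$. In particular, $W_{\Pi,\kappa}$ is unimodal if $k\le1$.
\end{corollary}

\begin{proof}
Put $c_e=s_e-\ell_e(q)\in\{-2,0,2\}$. Along any path $\gamma$, the changes of $q$ add up to $\deg q$. We compare the contribution of each step with the change of $q$ along it.

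In $s(\gamma)-2D_{\mathrm w}(\gamma)$, an upward step along $e$ contributes $s_e$, and a downward step contributes $-1-s_e$. These exceed the change of $q$ by $c_e$ and by $-1-c_e$, respectively.

In $s(\gamma)+2D_{\mathrm s}(\gamma)$, the contributions are $s_e$ and $1-s_e$. These exceed the change of $q$ by $c_e$ and by $1-c_e$.

Let $k_+$ and $k_-$ be the numbers of edges with $c_e=2$ and with $c_e=-2$. A simple path uses each edge at most once, so
\[
A\le\deg q+2k_++k_-,\qquad B\geq\deg q-k_+-2k_- .
\]
Subtracting gives $A-B\le3k$.
\end{proof}

The following example shows that $\alpha$ can be far smaller than the degrees of the generators of $\omega$.

\begin{example}\label{ex:zigzag}
Let $\Pi$ consist of $L\geq2$ chains $a_i<m_i<c_i$, together with the relations $a_{i+1}<c_i$ for $1\le i<L$. Then $d=3L$.

Consider the interior lattice point with values $i$, $i+1$, $i+2$ on the $i$-th chain and with degree $L+3$. The edges along which it increases by exactly one connect $\hat0$ to $\hat1$. So no element of $V$ can be subtracted from it without leaving the interior, and it is a minimal generator of $\omega$. In particular, $\Pi$ is not level. The monotonicity results of \cite{APP} therefore leave at least the range between about $L$ and $3L/2$ undecided.

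On the other hand, $\alpha\le4$ by the proof of Corollary~\ref{cor:height}. The map with values $1,1,2$ on each chain and with degree $3$ gives $\beta\geq3$. Hence $\delta\le1$.
\end{example}

\section{Perfect Graphs and the Limits of the Theorem}

The chain polytope of $\Pi$ has the same $h^{\ast}$-polynomial as $\order(\Pi)$ \cite{StanleyOrder}. It is the stable set polytope of the comparability graph, which is perfect. The unimodality in Corollary~\ref{cor:height} extends to all perfect graphs.

\begin{corollary}
The stable set polytope of a perfect graph $G$ without a $4$-clique has a unimodal $h^{\ast}$-polynomial.
\end{corollary}

\begin{proof}
The polytope is IDP \cite{OH}. By \cite{Chvatal}, the facet forms of its cone are $x_v$ for the vertices $v$ of $G$, and $\deg x-\sum_{v\in Q}x_v$ for the maximal cliques $Q$.

Let $g$ have degree $4$, with $g_v=2$ if $v$ is isolated and $g_v=1$ otherwise. All facet forms take the value $1$ or $2$ at $g$, so $\alpha\le4$. All of them take the value $0$ or $1$ at the point of degree one with $x_v=0$ for every $v$, so $\beta\geq1$. Hence $\delta\le3$.
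\end{proof}

Both bounds in Theorem~\ref{thm:main} are attained for every value of the defect, even by level polytopes.

\begin{example}
Let $k\geq1$ and $m>k$, and let $P$ be the join of $k$ lattice segments of length $m+1$. Its cone is the product of the cones over the segments. So $P$ is IDP and level, with $n=2k$, $\alpha=r=k$ and $h^{\ast}_P=(1+mt)^k$.

Since $h^{\ast}_k>h^{\ast}_{k-1}$, every decomposition as in Theorem~\ref{thm:main} contains the summand $t^k$. This forces $\beta=0$, so $\delta(P)=k$ and the upper bound is attained. The summand containing the constant term has $i+j\le k$, so the lower bound is attained as well.
\end{example}

Finally, levelness alone does not give unimodality.

\begin{remark}
Let $P$ be the polytope whose cone is given by
\[
y_0,\dots,y_{20}\geq0,\qquad 0\le x_i\le50y_0+800y_i\quad(1\le i\le20),
\]
with degree $y_0+\dots+y_{20}$. Ferroni \cite{Ferroni} proved that $P$ is IDP and that $h^{\ast}_{18}>h^{\ast}_{19}<h^{\ast}_{20}$.

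This polytope is level of codegree $21$. Indeed, an interior lattice point has $y_j\geq1$ for all $j$, and $1\le x_i\le50y_0+800y_i-1$. So each $x_i$ is the sum of an integer in $[1,849]$ and an integer in $[0,\,50(y_0-1)+800(y_i-1)]$. The point is therefore the sum of an interior lattice point with all $y_j=1$ and a lattice point of the cone.

By Proposition~\ref{prop:compare}, we get $\delta(P)\le21$. Hence the largest $\delta_0$ such that all IDP polytopes of defect at most $\delta_0$ are unimodal satisfies $3\le\delta_0\le20$. We do not know its value.
\end{remark}

\end{document}
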